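\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\R{{\mathbb R}}
\def\Rd{{\mathbb R}^d}
\def\P{{\cal P}}
\def\F{{\cal F}}
\def\X{{\cal X}}
\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\IND{{\mathbb I}}

\begin{document}

\title{Necessary and sufficient conditions for strong universal consistency of regression with privatised data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonparametric regression under local differential privacy. Berrett, Gy\"orfi and Walk proved that a privatised partitioning estimate with bandwidth $h_n$ is strongly universally consistent under a condition that requires $nh_n^{2d}/(\log n)^3\to\infty$. We show that, at any fixed privacy level, their estimate can be made strongly universally consistent if and only if $h_n\to0$ and $nh_n^{2d}\to\infty$. We then determine when any method can be consistent. If individual $i$ reports once, at privacy level $\alpha_i$, strong universal consistency is possible if and only if $\sum_i\alpha_i^2=\infty$. It is achieved on every separable metric space, in $L_2$ and pointwise, with one private bit per individual and no tuning parameter. Finally, we find the minimax rates over H\"older classes of index at most one for arbitrary bounded designs. For Lipschitz functions of one variable, non-interactive mechanisms lose exactly a factor $\sqrt{\log n}$.
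\end{abstract}

\noindent{\sc AMS Classification}: 62G08, 62G20.

\noindent{\sc Key words and phrases}: regression estimate, classification, local differential privacy, universal consistency, minimax rate

\section{Introduction}

Local differential privacy allows data to be analysed without anyone being trusted to hold them: each individual randomises their own record, and the statistician sees only the result. The idea appears in the randomised response of Warner (1965), its modern form derives from Dwork et al.\ (2006), and its minimax theory was developed by Duchi et al.\ (2018). A basic question is whether this way of collecting data still permits learning without assumptions. In regression, one asks for an estimate whose $L_2$ error tends to zero almost surely whenever the response has a finite second moment. Gy\"orfi et al.\ (2002) give the theory of such strongly universally consistent estimates for raw data.

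Berrett and Butucea (2019) constructed a weakly universally consistent private classification rule. Berrett, Gy\"orfi and Walk (2021), called BGW below, obtained strong universal consistency in regression, under a bandwidth condition containing a factor $(\log n)^3$. To our knowledge this is still the best consistency theorem for locally private regression. For density estimation, Gy\"orfi and Kroll (2023) need a factor $\log n$. For binary classification, Gy\"orfi et al.\ (2026) recently obtained a condition with no logarithm, in separable metric spaces, using a partition built from a public sample of features. A classifier needs only the sign of a noisy sum. A regression estimate must also divide by a noisy cell probability, and must cope with unbounded responses. Rates of convergence for regression were studied by Gy\"orfi and Kroll (2025), whose results we discuss in Section~\ref{Sec:Rates}.

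This paper makes three contributions. First, we find necessary and sufficient conditions for the consistency of the BGW estimate; at a fixed privacy level no logarithm is needed. Second, we characterise the privacy levels at which strong universal consistency is possible for any method, and we give one procedure that works whenever some procedure does. Third, we determine the minimax rates without assumptions on the distribution of the bounded feature vector. This answers the two questions on rates raised by BGW, and corrects a bound stated in the later literature.

Section~\ref{Sec:Prelim} fixes notation and recalls the theorem of BGW. Section~\ref{Sec:Main} contains the results on regression, and Section~\ref{Sec:Class} their consequences in classification. The proofs are collected in Section~\ref{Sec:Proofs}.

\section{Preliminaries}
\label{Sec:Prelim}

\subsection{Background}

Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ be i.i.d.\ with values in $\X\times\R$, where $\X=\Rd$ unless stated otherwise. We write $\mu$ for the distribution of $X$, $\mu_n$ for the empirical measure of $X_1,\ldots,X_n$, and $m(x)=\EXP[Y\mid X=x]$. The loss of an estimate $\hat m$ is
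\[
\|\hat m-m\|^2=\int\{\hat m(x)-m(x)\}^2\mu(dx).
\]
A sequence of estimates is \emph{strongly universally consistent} if its loss tends to zero a.s.\ for every distribution with $\EXP Y^2<\infty$. We put $[y]_M=\max\{-M,\min(y,M)\}$. The letters $c$ and $C$ without subscript $n$ denote positive constants that may change from line to line.

\subsection{Local differential privacy}

In a \emph{sequentially interactive} mechanism, individual $i$ draws a message $Z_i$ from a Markov kernel $Q_i(\cdot\mid X_i,Y_i,Z_1,\ldots,Z_{i-1})$. The message is private at level $\alpha_i\in(0,\infty)$ if
\[
Q_i(E\mid x,y,z_1,\ldots,z_{i-1})\le e^{\alpha_i}Q_i(E\mid x',y',z_1,\ldots,z_{i-1})
\]
for all values of the arguments. The mechanism is $\alpha$-LDP if every message is private at level $\alpha$. It is \emph{non-interactive} if no $Q_i$ depends on earlier messages.

BGW use the following non-interactive mechanism. Partition $\Rd$ into a grid of half-open cubes $A_{n,1},A_{n,2},\ldots$ of side $h_n$. Take a ball $S_n$ centred at the origin, and number the cubes so that those meeting $S_n$ are the first $N_n$. For $0<M_n\le\infty$, individual $i\le n$ releases
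\begin{equation}
\label{Eq:Mech}
Z_{i,j}=[Y_i]_{M_n}\IND_{\{X_i\in A_{n,j}\}}+\sigma_Z\epsilon_{i,j},\qquad
W_{i,j}=\IND_{\{X_i\in A_{n,j}\}}+\sigma_W\zeta_{i,j},\qquad j\le N_n.
\end{equation}
The $\epsilon_{i,j}$ and $\zeta_{i,j}$ are independent centred Laplace variables of unit variance, independent of the data, and $\sigma_Z,\sigma_W>0$ may depend on $n$. By Proposition~1 of BGW, the mechanism is $\alpha_n$-LDP under the calibration
\begin{equation}
\label{Eq:Calib}
\sigma_W=2^{5/2}/\alpha_n,\qquad \sigma_Z=M_n\sigma_W.
\end{equation}
Let $\tilde\nu_n(A_{n,j})$ and $\tilde\mu_n(A_{n,j})$ be the averages of $Z_{i,j}$ and $W_{i,j}$ over $i\le n$. With a threshold $t_n=c_nh_n^d>0$, the estimate is
\[
\tilde m_n(x)=\frac{\tilde\nu_n(A_{n,j})}{\tilde\mu_n(A_{n,j})}\IND_{\{\tilde\mu_n(A_{n,j})\ge t_n\}}\IND_{\{j\le N_n\}},\qquad x\in A_{n,j}.
\]

\begin{theorem}[BGW, Theorem 2 and the remark following it]
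\label{Thm:BGW}
If $S_n\uparrow\Rd$, $h_n\to0$, $c_n\to0$, $M_n\to\infty$ and
\begin{equation}
\label{Eq:Old}
\frac{(\log n)^3(1+\sigma_Z^2+\sigma_W^2)}{nc_n^2h_n^{2d}}\to0,
\end{equation}
then $\tilde m_n$ is strongly universally consistent.
\end{theorem}

\section{The regression estimates and their strong universal consistency}
\label{Sec:Main}

\subsection{The partitioning estimate}

The relevant noise level is
\[
s_n=n^{-1/2}\max\bigl\{1,\ \sigma_Z,\ \sigma_W\min(M_n,\sqrt{\log n})\bigr\}.
\]
Under \eqref{Eq:Calib}, with $\alpha_n$ bounded and $M_n\ge1$, it is of order $M_n/(\alpha_n\sqrt n)$. Our first result shows that the threshold only has to be of this order.

\begin{theorem}
\label{Thm:Suff}
If $S_n\uparrow\Rd$, $h_n\to0$, $c_n\to0$, $M_n\to\infty$,
\begin{equation}
\label{Eq:New}
s_n=O(t_n)\qquad\text{and}\qquad s_n^3(\log n)^{3/2}=o(t_n^2),
\end{equation}
then $\tilde m_n$ is strongly universally consistent. The noise arrays for different $n$ may be identical, independent, or coupled in any other way.
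\end{theorem}

Condition \eqref{Eq:Old} implies $s_n\log n=o(t_n)$, so Theorem~\ref{Thm:Suff} contains Theorem~\ref{Thm:BGW}. The second part of \eqref{Eq:New} follows from the first whenever $s_n(\log n)^{3/2}\to0$. The logarithms disappear because the noise matters only in cells of small probability, and the contributions of many such cells average out.

The next theorem is the converse.

\begin{theorem}
\label{Thm:Nec}
Assume \eqref{Eq:Calib} with $\alpha_n$ bounded and $M_n<\infty$. Suppose that $\|\tilde m_n-m\|\to0$ in probability for every distribution with bounded $Y$. Then
\[
h_n\to0,\qquad c_n\to0,\qquad M_n\to\infty,\qquad n\alpha_n^2h_n^{2d}/M_n^2\to\infty.
\]
If moreover $N_n\ge\alpha_n\sqrt n$, then $\liminf_n n\alpha_n^2c_n^2h_n^{2d}/M_n^2>0$.
\end{theorem}

\begin{corollary}
\label{Cor:Iff}
Assume \eqref{Eq:Calib} with $\alpha_n$ bounded, and let $S_n\uparrow\Rd$.
\begin{itemize}
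\item[(a)] Let $\liminf_n n\alpha_n^2/(\log n)^3>0$, as is the case for fixed $\alpha$. There are $c_n$ and $M_n$ that make $\tilde m_n$ strongly universally consistent if and only if
\[
h_n\to0\qquad\text{and}\qquad n\alpha_n^2h_n^{2d}\to\infty.
\]
\item[(b)] Let $N_n\ge\alpha_n\sqrt n$ and $M_n^2(\log n)^3=o(n\alpha_n^2)$. Then $\tilde m_n$ is strongly universally consistent if and only if
\[
h_n\to0,\qquad c_n\to0,\qquad M_n\to\infty,\qquad \liminf_n n\alpha_n^2c_n^2h_n^{2d}/M_n^2>0.
\]
\end{itemize}
\end{corollary}

In both parts, necessity holds already for convergence in probability. Thus almost sure convergence costs nothing extra.

\subsection{Consistency with one bit per individual}

The mechanism \eqref{Eq:Mech} is run afresh for each $n$, and its privacy guarantee covers one run only. We now require that individual $i$ report once and for all, at a personal level $\alpha_i$. The estimate at time $n$ uses the first $n$ reports.

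Let $\X$ be any measurable space with a countably generated $\sigma$-field, for example a separable metric space. Fix finite partitions $\P_1,\P_2,\ldots$ that together generate the $\sigma$-field, each refining the previous one. Let $A_l(x)$ be the cell of $\P_l$ containing $x$. On $\Rd$ we take $\P_l$ to consist of the dyadic cubes of side $2^{-l}$ in $[-2^l,2^l)^d$, and one cell for the rest of the space.

Individual $i$ draws, independently of each other and of the data,
\begin{itemize}
\item a level $\Lambda_i$ with $\PROB\{\Lambda_i=l\}=1/\{l(l+1)\}$, $l\ge1$;
\item a fair coin $C_i\in\{0,1\}$;
\item fair signs $\eta_{i,A}\in\{-1,1\}$, one for each cell $A$ of the drawn level.
\end{itemize}
These variables are made public. Put $\gamma_i=\tanh(\alpha_i/2)$. The individual then releases a bit $Z_i\in\{-1,1\}$ whose conditional mean, given the data and these variables with $\Lambda_i=l$, is
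\[
\gamma_i\,\eta_{i,A_l(X_i)}\quad\text{if }C_i=0,\qquad\qquad
\gamma_i\,\eta_{i,A_l(X_i)}\,[Y_i]_l/l\quad\text{if }C_i=1.
\]
Since $(1+\gamma_i)/(1-\gamma_i)=e^{\alpha_i}$, the report is private at level $\alpha_i$.

Let $B_n=\sum_{i\le n}\gamma_i^2$, and note that $B_n\to\infty$ if and only if $\sum_i\alpha_i^2=\infty$. If $B_n<1$, set $\hat m_n=0$. Otherwise put $k_n=\lfloor\log_2B_n\rfloor+1$, and for $l\le k_n$ and $A\in\P_l$ define
\begin{align*}
\hat\mu_{n,l}(A)&=\frac{2l(l+1)}{B_n}\sum_{i\le n:\ \Lambda_i=l,\ C_i=0}\gamma_iZ_i\eta_{i,A},\\
\hat\nu_{n,l}(A)&=\frac{2l^2(l+1)}{B_n}\sum_{i\le n:\ \Lambda_i=l,\ C_i=1}\gamma_iZ_i\eta_{i,A},\\
e_{n,l}&=4l(l+1)\sqrt{\log(k_n^3|\P_l|)/B_n},\\
I_{n,l}(A)&=\bigl\{y\in[-l,l]:|\hat\nu_{n,l}(A)-y\hat\mu_{n,l}(A)|\le2le_{n,l}\bigr\}.
\end{align*}
To estimate $m(x)$, start from $y_0=0$. For $l=1,\ldots,k_n$, let $y_l$ be the point of the closed interval $I_{n,l}(A_l(x))$ nearest to $y_{l-1}$, or $y_l=y_{l-1}$ if the interval is empty. Set $\hat m_n(x)=y_{k_n}$.

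\begin{theorem}
\label{Thm:Dich}
\begin{itemize}
\item[(a)] Let $\sum_i\alpha_i^2=\infty$. If $\EXP|Y|<\infty$, then almost surely $\hat m_n(x)\to m(x)$ for $\mu$-almost all $x$. If $\EXP|Y|^p<\infty$ for some $p>1$, then $\int|\hat m_n-m|^p\,d\mu\to0$ a.s. In particular, $\hat m_n$ is strongly universally consistent.
\item[(b)] Let $\sum_i\alpha_i^2<\infty$ and $x_0\in\X$. For any sequentially interactive mechanism with levels $\alpha_i$, no estimate is consistent in probability both for $(X,Y)\equiv(x_0,1)$ and for $(X,Y)\equiv(x_0,-1)$.
\end{itemize}
\end{theorem}

Hence privacy levels that allow one to learn a single bit allow one to learn every regression function. For instance, $\alpha_i=i^{-1/2}$ suffices.

The ingredients of the procedure have precedents. One-bit reports with public random signs were used by Bassily and Smith (2015), and the sampling of a level in a hierarchy by Cormode et al.\ (2019). The quantity $\sum_i\alpha_i^2$ is the usual effective sample size under heterogeneous privacy; see Aliakbarpour et al.\ (2025). The successive projections are a variant of the rules of Lepski (1990) and Goldenshluger and Nemirovski (1997). Part (b) is in the spirit of Kakutani (1948).

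\subsection{Rates of convergence}
\label{Sec:Rates}

For $0<\beta\le1$, let $\F_\beta$ be the class of distributions with $X\in[0,1)^d$, $|Y|\le1$ and $|m(x)-m(x')|\le|x-x'|^\beta$. Nothing else is assumed about $\mu$. The estimate $\hat m_n$ adapts to both $\beta$ and $\mu$.

\begin{theorem}
\label{Thm:Adapt}
If $\sum_i\alpha_i^2=\infty$, then for every $\beta\in(0,1]$ and every distribution in $\F_\beta$,
\[
\|\hat m_n-m\|^2=O\Bigl(\bigl\{(\log B_n)^7/B_n\bigr\}^{\beta/(\beta+d)}\Bigr)\quad\text{a.s.}
\]
\end{theorem}

We have not optimised the power of the logarithm. For known $\beta$ the rate can be found exactly. Let $R^{\rm SI}$ be the infimum of $\sup_{\F_\beta}\EXP\|\hat m-m\|^2$ over all estimates and all sequentially interactive $\alpha$-LDP mechanisms for $n$ individuals. Define $R^{\rm NI}$ in the same way with non-interactive mechanisms.

\begin{theorem}
\label{Thm:Minimax}
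Let $0<\alpha\le1$ and $B=n\alpha^2\ge2$. With constants depending only on $\beta$ and $d$,
\[
R^{\rm SI}\asymp B^{-\beta/(\beta+d)},\qquad
R^{\rm NI}\asymp
\begin{cases}
B^{-\beta/(\beta+d)}&\text{if }\beta<d,\\
\sqrt{(\log B)/B}&\text{if }\beta=d=1.
\end{cases}
\]
\end{theorem}

BGW conjectured the rate $n^{-1/(d+1)}$ for Lipschitz functions, and speculated that convergence might be arbitrarily slow without a lower bound on the density. The lower bound $R^{\rm SI}\ge cB^{-\beta/(\beta+d)}$ is due to Gy\"orfi and Kroll (2025). Their Theorem~3.1 also states the upper bound $CB^{-\beta/(\beta+d)}$, for a non-interactive mechanism and all $\beta\le1\le d$. Theorem~\ref{Thm:Minimax} confirms this rate when $\beta<d$, but shows that it is false when $\beta=d=1$.

We cannot use their estimate even for $\beta<d$. In the arXiv version of their paper, it replaces the denominator $\tilde\mu_n$ by $\frac34\tilde\mu_n+\frac14\lambda$, where $\lambda$ is the uniform distribution on the domain. If $Y\equiv1/2$ and $X$ is uniform on half of the domain, it converges to $4/7$. Our upper bounds use a different construction.

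The factor $\sqrt{\log B}$ arises because a non-interactive mechanism must divide its information among all resolutions. Liu et al.\ (2026) found logarithmic factors of the same origin in distribution estimation, where, in contrast, interaction does not remove them.

\section{Consequences in classification}
\label{Sec:Class}

Let $\X$ have a countably generated $\sigma$-field and let $Y\in\{-1,1\}$. A rule $g$ has error probability $L(g)=\PROB\{g(X)\ne Y\}$, and $L^*$ denotes the smallest possible value. Put $g_n(x)=1$ if $\hat m_n(x)>0$, and $g_n(x)=-1$ otherwise.

\begin{theorem}
\label{Thm:Class}
If $\sum_i\alpha_i^2=\infty$, then $L(g_n)\to L^*$ a.s.\ for every distribution of $(X,Y)$. If $\sum_i\alpha_i^2<\infty$, then no rule based on a sequentially interactive mechanism with levels $\alpha_i$ is universally consistent, even in probability.
\end{theorem}

Unlike the rule of Gy\"orfi et al.\ (2026), $g_n$ needs no public sample from $\mu$, and each individual reports only once.

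\section{Proofs and auxiliary results}
\label{Sec:Proofs}

Let $U$ be $n^{-1/2}$ times the sum of $n$ independent centred Laplace variables of unit variance. Then $\EXP U^2=1$ and $\EXP U^4\le6$, so the Paley--Zygmund inequality gives $\PROB\{|U|\ge1/2\}\ge3/32$. Lemma~1 of BGW states that
\begin{equation}
\label{Eq:Tail}
\PROB\{|U|\ge y\}\le2e^{-y^2/4},\qquad 0<y<2\sqrt n.
\end{equation}

\begin{lemma}
\label{Lem:Quad}
For each $n$, let $U_1,U_2,\ldots$ be independent copies of $U$. Let $w_j\ge0$ be random weights independent of them, with $W=\sum_jw_j<\infty$ and $w^*=\sup_jw_j$, and let $r\ge0$ be non-random. All of these may depend on $n$. Then almost surely, for all large $n$,
\[
\sum_jw_jU_j^2\IND_{\{|U_j|\ge r\}}\le\bigl(56e^{-r^2/16}+1/n\bigr)W+16w^*\log n.
\]
\end{lemma}

\begin{proof}
Condition on the weights, and assume $w^*>0$. Put $V_j=U_j^2\IND_{\{r\le|U_j|\le\sqrt n\}}$. By \eqref{Eq:Tail}, $\PROB\{V_j>y\}\le2e^{-y/4}$ for all $y>0$, so $\EXP e^{3V_j/16}\le7$. Either $V_j=0$ or $V_j\ge r^2$, and hence $\EXP e^{V_j/8}\le1+7e^{-r^2/16}$. By convexity,
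\[
\EXP\exp\Bigl(\sum_j\frac{w_jV_j}{8w^*}\Bigr)\le\prod_j\Bigl(1+7e^{-r^2/16}\frac{w_j}{w^*}\Bigr)\le\exp\Bigl(7e^{-r^2/16}\frac W{w^*}\Bigr).
\]
Therefore $\sum_jw_jV_j$ exceeds $56e^{-r^2/16}W+16w^*\log n$ with probability at most $n^{-2}$.

The Cauchy--Schwarz inequality and \eqref{Eq:Tail} give $\EXP U^2\IND_{\{|U|>\sqrt n\}}\le4e^{-n/8}$. So $\sum_jw_jU_j^2\IND_{\{|U_j|>\sqrt n\}}$ exceeds $W/n$ with probability at most $4ne^{-n/8}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

In the next two proofs we drop the index $n$ where convenient. We write $s_Z=\sigma_Z/\sqrt n$, $s_W=\sigma_W/\sqrt n$, $p_j=\mu(A_{n,j})$ and $\hat p_j=\mu_n(A_{n,j})$. The averaged noise terms in cell $j$ are $\tau_j=s_WU_j$ and $\xi_j=s_ZU_j'$, where all $U_j,U_j'$ are independent copies of $U$. We put $\tilde p_j=\hat p_j+\tau_j$ and $D_j=\IND_{\{j\le N_n,\ \tilde p_j\ge t\}}$.

\begin{proof}[Proof of Theorem~\ref{Thm:Suff}]
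Choose $K$ such that $s\le Kt$ for large $n$. Put
\[
a=s\sqrt{\log n},\qquad b=s_W\sqrt{\log n},\qquad \lambda=c_n^{-1/2}\to\infty.
\]
For large $n$ we have $s_Z,s_W\le s$, $b\le a$ and $t\ge1/(K\sqrt n)$. Since $t\to0$, \eqref{Eq:New} gives
\begin{equation}
\label{Eq:Small}
a^3/t^2\to0,\qquad a^2/t=(a^3/t^2)^{2/3}t^{1/3}\to0.
\end{equation}
Fix an integer $T\ge1$. Let $m_T(x)=\EXP([Y]_T\mid X=x)$, let $\bar m_j$ be the $\mu$-average of $m_T$ over cell $j$, and let $\bar y_j$ be the average of those $[Y_i]_T$ for which $X_i$ is in cell $j$.

\medskip\noindent{\it Preliminary bounds.}
At most $K\sqrt n$ cells have $p_j\ge t$. For each of them, Bernstein's inequality bounds the probability that
\[
|\hat p_j-p_j|>n^{-1/8}p_j\qquad\text{or}\qquad|\hat p_j\bar y_j-p_j\bar m_j|>Tn^{-1/8}p_j
\]
by $4\exp(-cn^{1/4})$. Hence, almost surely,
\begin{equation}
\label{Eq:Emp}
\max_{j:\,p_j\ge t}\bigl(|\hat p_j/p_j-1|+|\bar y_j-\bar m_j|\bigr)\to0.
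\end{equation}
Given the data, at most $n$ cells have $\hat p_j>0$, and $\PROB\{|\tau_j|>4b\}\le2n^{-4}$ by \eqref{Eq:Tail}. Thus almost surely, for all large $n$,
\begin{equation}
\label{Eq:Good}
p_j\le2\hat p_j\ \text{ whenever }p_j\ge t,\qquad |\tau_j|\le4b\ \text{ whenever }\hat p_j>0.
\end{equation}
From now on we assume \eqref{Eq:Good}, $\lambda\ge4$ and $M_n\ge T$.

Call cell $j$ \emph{heavy} if $j\le N_n$ and $p_j\ge\lambda t=\sqrt{c_n}h^d$. Let $H$ be the union of the heavy cells. A fixed ball lies in $S_n$ for large $n$ and meets $O(h^{-d})$ cells, so its part outside $H$ has mass $O(\sqrt{c_n})$. Therefore $\mu(H)\to1$, and by \eqref{Eq:Emp} also $\mu_n(H)\to1$ a.s.

Put $\rho_j=\hat p_jD_j/\tilde p_j$ and $R_i=[Y_i]_{M_n}-[Y_i]_T\IND_{\{X_i\in H\}}$. Then $\tilde m_n=f_1+f_2+f_3$, where on cell $j$
\[
f_1=\rho_j\bar y_j\IND_{\{j\text{ heavy}\}},\qquad
f_2=\frac{D_j}{\tilde p_j}\cdot\frac1n\sum_{i=1}^nR_i\IND_{\{X_i\in A_{n,j}\}},\qquad
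f_3=\frac{D_j\xi_j}{\tilde p_j}.
\]

\medskip\noindent{\it The term $f_1$.}
We first show that
\begin{equation}
\label{Eq:Gamma}
\Gamma:=\sum_{j\text{ heavy}}p_j(\rho_j-1)^2\to0\quad\text{a.s.}
\end{equation}
Let $j$ be heavy. If $|\tau_j|\le\hat p_j/2$, then $\tilde p_j\ge p_j/4\ge t$, so $|\rho_j-1|\le4|\tau_j|/p_j$. Otherwise $|\tau_j|>p_j/4\ge t$, and $|\rho_j-1|\le|\tau_j|/t$ whether $D_j$ is $0$ or $1$. In this second case we also have $p_j\le16b$, by \eqref{Eq:Good}, and $|U_j|\ge\lambda/(4K)$. Consequently
\[
\Gamma\le\sum_{j\text{ heavy}}\frac{16s^2}{p_j}U_j^2+\sum_{j:\,p_j\le16b}\frac{s^2p_j}{t^2}U_j^2\IND_{\{|U_j|\ge\lambda/(4K)\}}.
\]
Apply Lemma~\ref{Lem:Quad} to each sum. There are at most $1/(\lambda t)$ heavy cells, so the first sum has $W\le16K^2/\lambda^2$ and $w^*\log n\le16a^2/t$. The second has $W\le K^2$, $w^*\log n\le16a^3/t^2$ and $r\to\infty$. Now \eqref{Eq:Small} gives \eqref{Eq:Gamma}.

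Let $\bar m$ be the function equal to $\bar m_j$ on cell $j$. Then $\|\bar m-m_T\|\to0$. Indeed, cell averaging is a contraction of $L_2(\mu)$, and as $h\to0$ it converges to the identity on the dense set of continuous functions with compact support. Using \eqref{Eq:Emp} and \eqref{Eq:Gamma},
\[
\|f_1-m_T\|\le T\sqrt\Gamma+\max_{j\text{ heavy}}|\bar y_j-\bar m_j|+T\sqrt{\mu(H^c)}+\|\bar m-m_T\|\to0\quad\text{a.s.}
\]

\medskip\noindent{\it The term $f_2$.}
Put $v_j=n^{-1}\sum_iR_i^2\IND_{\{X_i\in A_{n,j}\}}$ and $V=\sum_jv_j$. Since $|R_i|\le M_n$, we have $v_j\le M_n^2\hat p_j$. Moreover $R_i^2\le2(Y_i-[Y_i]_T)^2+2T^2\IND_{\{X_i\notin H\}}$, so the strong law of large numbers gives
\[
\limsup_nV\le2\EXP(Y-[Y]_T)^2\quad\text{a.s.}
\]
Let $q_j=\max(\hat p_j,t)$. By \eqref{Eq:Good}, $p_j\le2q_j$. If $D_j=1$, then $q_j/\tilde p_j\le1+|\tau_j|/t$. If also $\hat p_j\ge8b$, then $q_j/\tilde p_j\le2$, again by \eqref{Eq:Good}. The Cauchy--Schwarz inequality now yields
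\[
\|f_2\|^2\le\sum_j\frac{D_jp_j\hat p_jv_j}{\tilde p_j^2}\le2\sum_j\frac{D_jq_j^2}{\tilde p_j^2}v_j\le8V+4\sum_{j:\,\hat p_j<8b}\frac{s_W^2v_j}{t^2}U_j^2.
\]
The weights in the last sum depend only on the raw data, and satisfy $W\le K^2V$. There are two cases for the largest weight.
\begin{itemize}
\item If $M_n\ge\sqrt{\log n}$, then $b\le s\le Kt$, so $w^*\log n\le b^2V/t^2\le K^2V$.
\item If $M_n<\sqrt{\log n}$, then $M_nb\le a$, so $w^*\log n\le8M_n^2b^3/t^2\le8a^3/t^2$.
\end{itemize}
Lemma~\ref{Lem:Quad} and \eqref{Eq:Small} give $\limsup_n\|f_2\|^2\le C\,\EXP(Y-[Y]_T)^2$ a.s., where $C$ depends only on $K$.

\medskip\noindent{\it The term $f_3$.}
Here $\|f_3\|^2=\sum_jw_j(U'_j)^2$, and the weights $w_j=s_Z^2p_jD_j/\tilde p_j^2$ are independent of the $U_j'$. On heavy cells, $D_j/\tilde p_j=\rho_j/\hat p_j\le2\rho_j/(\lambda t)$. On the other cells, $D_j/\tilde p_j\le1/t$. Hence
\[
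W\le K^2\mu(H^c)+4K^2\lambda^{-2}(2+2\Gamma)\to0\quad\text{a.s.}
\]
If $D_j=1$, then $p_j\le2\tilde p_j+8b$. This is trivial when $p_j<t$, and follows from \eqref{Eq:Good} otherwise. Thus $w^*\log n\le2a^2/t+8a^3/t^2\to0$, and Lemma~\ref{Lem:Quad} gives $\|f_3\|\to0$ a.s.

Finally, $\|m_T-m\|^2\le\EXP(Y-[Y]_T)^2$. Combining the three terms, we obtain $\limsup_n\|\tilde m_n-m\|^2\le C\,\EXP(Y-[Y]_T)^2$ a.s. It remains to let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Nec}]
Consistency in probability implies $\EXP\int\min(1,|\tilde m_n-m|)\,d\mu\to0$. In each step below we suppose that a condition fails along a subsequence, and contradict consistency.

\medskip\noindent{\it The bandwidth tends to zero.}
Suppose $h_n\ge\delta>0$. Let $X$ be uniform on three points of a coordinate axis spaced $\delta/3$ apart, with responses $1,-1,1$ in that order. Two neighbouring points share a cell, so the loss is at least $2/3$.

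\medskip\noindent{\it The truncation level diverges.}
If $M_n\le M$, then the responses $Y\equiv M$ and $Y\equiv M+1$ lead to the same estimate.

\medskip\noindent{\it The constants $c_n$ tend to zero.}
Suppose $c_n\ge\delta>0$. Let $Y\equiv1$, and let $X$ be uniform on a cube of volume $2/\delta$, so that $p_j\le t/2$. The independent events $\{\hat p_j<t\}$ and $\{\tau_j\le0\}$ each have probability at least $1/2$. So on every cell, $\tilde m_n=0$ with probability at least $1/4$.

\medskip\noindent{\it The noise satisfies $s_Z=o(h^d)$.}
Suppose $s_Z\ge\delta h^d$. Let $Y\equiv1$ and let $X$ be uniform on the unit cube. As in the previous step, $\tilde p_j<2h^d$ with probability at least $1/4$. Condition on the data and on $\tau_j$ within this event. On cell $j$, either $\tilde m_n=0$, or $|\tilde m_n-1|\ge|z+\xi_j|/(2h^d)$ for a constant $z$. By symmetry, $\PROB\{|z+\xi_j|\ge s_Z/2\}\ge3/64$. Hence $|\tilde m_n-1|\ge\min(1,\delta/4)$ with probability at least $3/256$. By \eqref{Eq:Calib}, the relation $s_Z=o(h^d)$ is the fourth assertion.

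\medskip\noindent{\it The threshold satisfies $s_Z=O(t)$.}
Let $N_n\ge\alpha_n\sqrt n$, and suppose that $t/s_Z\to0$ along a subsequence. Put $r_n=\max(t,s_W)$. By the previous steps $r_n\to0$, and $r_n/s_Z\to0$ along the subsequence. Choose $n_1<n_2<\cdots$ such that $r_n\le2^{-k-2}$ and $s_Z\ge4^kr_n$ for $n=n_k$. For this $n$, put $J_k=\lfloor2^{-k-1}/r_n\rfloor$. Then $J_k\le1/s_W\le N_n$ and $s_ZJ_k\ge2^{k-2}$.

Let $\mu^{(k)}$ be uniform on the centres of $A_{n_k,1},\ldots,A_{n_k,J_k}$. Take $\mu=\sum_{k\ge1}2^{-k}\mu^{(k)}$ and $Y\equiv0$. For $n=n_k$, each of these $J_k$ cells has $p_j\ge2r_n$, and at least half of them have $p_j\le2/J_k$. For a cell of the latter kind, consider the independent events
\[
|\hat p_j-p_j|\le p_j/2,\qquad 0\le\tau_j\le2s_W,\qquad|\xi_j|\ge s_Z/2.
\]
Since $np_j\ge ns_W\to\infty$, Chebyshev's inequality shows that for large $k$ they all occur with probability at least $c=\frac12\cdot\frac38\cdot\frac3{32}$. When they do, $t\le\tilde p_j\le3p_j$, and the cell contributes at least $s_Z^2/(36p_j)\ge s_Z^2J_k/72$ to the loss.

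A $[0,1]$-valued variable with mean at least $c$ is at least $c/2$ with probability at least $c/2$. Apply this to the fraction of these cells for which the three events occur. With probability at least $c/2$, the loss is at least $c\,s_Z^2J_k^2/288$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Iff}]
Necessity in both parts follows from Theorem~\ref{Thm:Nec}. In (b), the stated conditions give $s_n=O(t_n)$ and $s_n(\log n)^{3/2}\to0$, so Theorem~\ref{Thm:Suff} applies. In (a), put $\omega_n=\sqrt n\,\alpha_nh_n^d\to\infty$ and take $M_n=\omega_n^{1/4}$, $c_n=\omega_n^{-1/2}$. Then $s_n/t_n=O(\omega_n^{-1/4})$ and $s_n^3(\log n)^{3/2}/t_n^2=O(\omega_n^{-1/4})$, so Theorem~\ref{Thm:Suff} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Dich}]
(a) For $A\in\P_l$, put $\nu_l(A)=\EXP([Y]_l\IND_{\{X\in A\}})$. The signs attached to different cells are uncorrelated, so $\hat\mu_{n,l}(A)$ and $\hat\nu_{n,l}(A)$ are unbiased for $\mu(A)$ and $\nu_l(A)$.

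Each of the two sums defining them has independent terms, the $i$th lying in $[-\gamma_i,\gamma_i]$. Fix $k\ge1$ and consider all $n$ with $2^{k-1}\le B_n<2^k$. By the maximal form of Hoeffding's (1963) inequality, the probability that such a sum deviates from its mean by more than $\{2^{k+1}\log(k^3|\P_l|)\}^{1/2}$ for one of these $n$ is at most $2/(k^3|\P_l|)$. The union over both sums, all $l\le k$ and all $A\in\P_l$ has probability at most $4/k^2$. Since $2^{k+1}\le4B_n$, it follows that almost surely, for all large $n$, all $l\le k_n$ and all $A\in\P_l$,
\begin{equation}
\label{Eq:Conf}
|\hat\mu_{n,l}(A)-\mu(A)|\le e_{n,l},\qquad|\hat\nu_{n,l}(A)-\nu_l(A)|\le le_{n,l}.
\end{equation}

For $\mu$-almost all $x$, every cell $A_l(x)$ has positive mass. For such $x$, put
\[
\bar m_l(x)=\frac{\nu_l(A_l(x))}{\mu(A_l(x))}\in[-l,l],\qquad\Delta_l(x)=\sup_{l'\ge l}|\bar m_{l'}(x)-m(x)|.
\]
Under \eqref{Eq:Conf}, the interval $I_{n,l}(A_l(x))$ contains $\bar m_l(x)$. Every $y$ in it satisfies $|\nu_l(A_l(x))-y\mu(A_l(x))|\le4le_{n,l}$. Therefore
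\[
|y_l-m(x)|\le\Delta_l(x)+4le_{n,l}/\mu(A_l(x)).
\]
The projection of a point onto an interval lies between that point and any given point of the interval. So each $y_{l'}$ lies between $y_{l'-1}$ and $\bar m_{l'}(x)$, and the steps $l'>l$ preserve the last bound. Recalling that $y_0=0$, we obtain
\begin{equation}
\label{Eq:Oracle}
|\hat m_n(x)-m(x)|\le\min_{l\le k_n}\Bigl\{\Delta_l(x)+\frac{4le_{n,l}}{\mu(A_l(x))}\Bigr\},\qquad
|\hat m_n(x)|\le\sup_l|\bar m_l(x)|.
\end{equation}

The $\sigma$-fields ${\cal G}_l=\sigma(A_l(X))$ increase to $\sigma(X)$, and $\bar m_l(X)=\EXP([Y]_l\mid{\cal G}_l)$. If $Y_l'\to Y$ a.s.\ and $|Y_l'|\le|Y|$ with $Y$ integrable, then $\EXP(Y_l'\mid{\cal G}_l)\to\EXP(Y\mid X)$ a.s.\ (Durrett, 2019, Theorem~4.6.10). Hence $\Delta_l(x)\to0$ for $\mu$-almost all $x$. For fixed $l$ we have $e_{n,l}\to0$, and $k_n\to\infty$. So \eqref{Eq:Oracle} proves the pointwise statement.

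If $\EXP|Y|^p<\infty$ with $p>1$, then $\sup_l|\bar m_l(X)|\le\sup_l\EXP(|Y|\mid{\cal G}_l)$, which is in $L_p$ by Doob's inequality. The second part of \eqref{Eq:Oracle} and dominated convergence give the $L_p$ statement.

\medskip\noindent(b) Let $P_n^+$ and $P_n^-$ be the laws of $(Z_1,\ldots,Z_n)$ under the two distributions. The likelihood ratio $dP_n^+/dP_n^-$ is a product of $n$ factors. The $i$th takes values in $[e^{-\alpha_i},e^{\alpha_i}]$, and under $P_n^-$ it has conditional mean one given $Z_1,\ldots,Z_{i-1}$. Its conditional second moment is therefore at most $1+(e^{\alpha_i}-1)^2$. It follows that
\[
\int\Bigl(\frac{dP_n^+}{dP_n^-}\Bigr)^2dP_n^-\le\exp\Bigl\{\sum_{i=1}^\infty(e^{\alpha_i}-1)^2\Bigr\}=C<\infty,
\]
and so $P_n^+(E)^2\le CP_n^-(E)$ for every event $E$. Let $E_n$ be the event that the estimate is positive at $x_0$. Consistency would require $P_n^-(E_n)\to0$ and $P_n^+(E_n)\to1$, which is impossible.
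\end{proof}

The results on rates rest on the following lemma. From here on, a cube of level $l\ge0$ is a dyadic subcube of $[0,1)^d$ of side $2^{-l}$, and $A_l(x)$ is the one containing $x$.

\begin{lemma}
\label{Lem:Stop}
Let $\mu$ be a distribution on $[0,1)^d$ and let $u_0,\ldots,u_J>0$. Let $l^*(x)$ be the least $l\le J$ with $\mu(A_l(x))<u_l$, or $J+1$ if there is none. Then
\[
\int4^{-\beta l^*}d\mu\le4^{-\beta J}+\max_{l\le J}u_l2^{l(d-2\beta)}.
\]
\end{lemma}

\begin{proof}
The set $\{l^*\le J\}$ is a disjoint union of cubes, on each of which $l^*$ equals the level of the cube. Such a cube of level $l$ contributes at most $u_l4^{-\beta l}$, which is $u_l2^{l(d-2\beta)}$ times its volume. The volumes sum to at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Adapt}]
We have $\Delta_l\le\sqrt d\,2^{-l\beta}$ and $\log|\P_l|\le Cl$. Hence $4le_{n,l}\le\delta:=C(k_n^7/B_n)^{1/2}$ for all $l\le k_n$. Put $u_l=\delta2^{l\beta}$ and $J=\lceil\log_2(1/\delta)/(\beta+d)\rceil$, so that $J\le k_n$ for large $n$.

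If $l^*(x)\ge2$, use the first part of \eqref{Eq:Oracle} with $l=l^*(x)-1$. Otherwise use the second part, which gives $|\hat m_n(x)-m(x)|\le2$. In both cases $|\hat m_n(x)-m(x)|\le C2^{-\beta l^*(x)}$. By Lemma~\ref{Lem:Stop} and $\beta\le d$, the loss is at most $C(4^{-\beta J}+\delta2^{J(d-\beta)})\le C\delta^{2\beta/(\beta+d)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Minimax}]
For the upper bounds we may assume that $B$ is large, since the zero estimate has risk at most one. Put $J=\lfloor\log_2B/(2\beta+2d)\rfloor$, so that $4^{-\beta J}\asymp B^{-\beta/(\beta+d)}$.

Suppose that $k$ individuals apply \eqref{Eq:Mech} and \eqref{Eq:Calib}, with truncation level $1$, to a family of disjoint cubes. By the Marcinkiewicz--Zygmund inequality, the averages $\tilde\mu(A)$ and $\tilde\nu(A)$ estimate $\mu(A)$ and $\nu(A)=\int_Am\,d\mu$ with $L_q$ errors at most $C_q/(\alpha\sqrt k)$, for every $q\ge2$. Put $m_A=[\tilde\nu(A)/\tilde\mu(A)]_1$. Distinguishing whether or not $|\tilde\mu(A)-\mu(A)|\le\mu(A)/2$, we get
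\begin{equation}
\label{Eq:Ratio}
\Bigl|m_A-\frac{\nu(A)}{\mu(A)}\Bigr|\le4\,\frac{|\tilde\nu(A)-\nu(A)|+|\tilde\mu(A)-\mu(A)|}{\mu(A)}.
\end{equation}

\medskip\noindent{\it Non-interactive upper bound.}
Put
\[
\Sigma=\sum_{l=0}^J4^{l(d-\beta)},\qquad\varrho=\sqrt{\Sigma/B},\qquad\delta_l=\varrho2^{-l(d-\beta)},\qquad u_l=\delta_l2^{l\beta}.
\]
Assign to each level $l\le J$ two groups of $\lfloor n4^{l(d-\beta)}/(2\Sigma)\rfloor$ individuals, all groups being disjoint. They are non-empty because $\Sigma=o(B)$ and $B\le n$. Each group reports on the cubes of its level, with $L_q$ errors at most $C_q\delta_l$. The first group provides a pilot estimate $\check\mu(A)$ of $\mu(A)$, and the second provides $m_A$.

Call a cube $A$ of level $l$ \emph{active} if $\check\mu(A)\ge u_l$. Let $\hat l(x)$ be the largest $l\le J$ for which $A_l(x)$ is active, and estimate $m(x)$ by $m_A$ with $A=A_{\hat l(x)}(x)$. If there is no such $l$, use the estimate $0$ and put $\hat l(x)=-1$.

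Call $A$ \emph{misjudged} if it is active with $\mu(A)<u_l/2$, or inactive with $\mu(A)\ge2u_l$. Either case forces $|\check\mu(A)-\mu(A)|\ge\max\{u_l,\mu(A)\}/2$. By Markov's inequality,
\begin{equation}
\label{Eq:Mis}
\max\{u_l,\mu(A)\}\,\PROB\{A\text{ misjudged}\}\le C_qu_l(\delta_l/u_l)^q.
\end{equation}
Choose $q$ with $\beta(q-1)\ge d+1$. The right-hand side is then at most $C\varrho2^{-l(d+1)}$, so the union of the misjudged cubes has expected mass at most $C\varrho$. The squared error on this union is at most $4$.

Define $l^*$ as in Lemma~\ref{Lem:Stop} with the thresholds $2u_l$. If $x$ lies in no misjudged cube, then $\hat l(x)\ge l^*(x)-1$, and the selected cube, if any, has mass at least $u_{\hat l(x)}/2$. By \eqref{Eq:Ratio} and the H\"older condition, the mean squared error at $x$, given the pilot estimates, is at most $C4^{-\beta\hat l(x)}\le C4^{-\beta l^*(x)}$. Since $u_l2^{l(d-2\beta)}=\varrho$, Lemma~\ref{Lem:Stop} bounds the risk by $C(4^{-\beta J}+\varrho)$. Finally, $\varrho\asymp B^{-\beta/(\beta+d)}$ if $\beta<d$, and $\varrho=\sqrt{(J+1)/B}$ if $\beta=d$.

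\medskip\noindent{\it Interactive upper bound.}
Only the case $\beta=d=1$ remains. Now put $\varrho=B^{-1/2}$, $u_l=\varrho2^l$ and $\delta_l=\varrho2^{l/2}$. In a first round, $\lfloor n2^{-l-2}\rfloor$ individuals provide the pilot estimates at level $l$, with $L_q$ errors at most $C_q\delta_l$. Define active and misjudged cubes, $\hat l$ and $l^*$ as before. By \eqref{Eq:Mis} with $q=8$, a cube of level $l$ is misjudged with probability at most $C16^{-l}$, and the union of the misjudged cubes has expected mass at most $C\varrho$.

The active cubes that contain no smaller active cube are disjoint. In a second round, the remaining individuals, at least $n/2$ in number, report on these minimal cubes, with conditional $L_2$ errors at most $C\varrho$. Estimate $m(x)$ by $m_{A'}$, where $A'$ is the leftmost minimal active cube inside $A_{\hat l(x)}(x)$, and by $0$ if $\hat l(x)=-1$.

Let $x$ lie in no misjudged cube. If $A'$ is not misjudged, then $\mu(A')\ge u_{\hat l(x)}/2$, and as before the conditional mean squared error at $x$ is at most $C4^{-l^*(x)}$. If $A'$ is misjudged, then $x\notin A'$, so $l:=\hat l(x)<J$. The cube $A_{l+1}(x)$ is then inactive, and has mass less than $2u_{l+1}$. For given $l$, such points $x$ have total mass at most $8\varrho4^l$. They exist only if some cube of level at least $l$ is misjudged, which has probability at most $C8^{-l}$. Summing over $l$, they contribute at most $C\varrho$. By Lemma~\ref{Lem:Stop}, the risk is at most $C(4^{-J}+\varrho)\le CB^{-1/2}$.

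\medskip\noindent{\it Lower bounds.}
Theorem~4.1 of Gy\"orfi and Kroll (2025) gives the lower bound $c\min[1,\{n(e^\alpha-1)^2\}^{-\beta/(\beta+d)}]$ for all sequentially interactive mechanisms. Their model has a uniform design, noise uniform on $[-1/2,1/2]$ and a bounded H\"older function $m$. Taking the bound on $m$ to be $1/2$ and the H\"older constant to be $1$ gives a subclass of $\F_\beta$. Hence $R^{\rm NI}\ge R^{\rm SI}\ge cB^{-\beta/(\beta+d)}$.

It remains to treat non-interactive mechanisms when $\beta=d=1$. We use a contraction argument of the type found in Duchi et al.\ (2018) and Acharya et al.\ (2020), applied to all resolutions at once.

Let $\psi$ vanish outside $[0,1]$ and interpolate linearly the values $0,-\frac12,1,-\frac12,0$ at the points $0,\frac14,\frac12,\frac34,1$. It has Lipschitz constant $6$ and is orthogonal to affine functions. For $l\ge0$ and $0\le k<4^l$, put $\psi_{l,k}(x)=\psi(4^lx-k)$. Each $\psi_{l,k}$ is affine on the support of any $\psi_{l',k'}$ with $l'>l$. So these functions are orthogonal in $L_2[0,1]$, with squared norms $c_\psi4^{-l}$, where $0<c_\psi\le1$.

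Fix a non-interactive $\alpha$-LDP mechanism, and put $Q_i^0=Q_i(\cdot\mid0,1)$. For $y=\pm1$, the measure $dx\,Q_i(dz\mid x,y)$ has a density $q_i^y(x,z)\in[e^{-\alpha},e^\alpha]$ with respect to $dx\,Q_i^0(dz)$. Put $f_i=(q_i^{1}-q_i^{-1})/2$, so that $f_i^2\le\sinh^2\alpha\le2\alpha^2$, and define
\[
G_{l,k}=4^l\sum_{i=1}^n\int\Bigl(\int_0^1\psi_{l,k}(x)f_i(x,z)\,dx\Bigr)^2Q_i^0(dz).
\]
Bessel's inequality gives $\sum_{l,k}G_{l,k}\le2B$. With $K=\lceil\frac18\log_4B\rceil$, there is therefore a level $l<K$ such that $\sum_kG_{l,k}\le2B/K$. Fix this $l$, and put $\rho=16^l\sqrt{K/(2B)}$. Since $16^l\le B^{1/4}$, we have $\rho\le1$.

Let $X$ be uniform on $[0,1)$ with probability $\rho$, and equal to $0$ otherwise. For $\theta\in\{-1,1\}^{4^l}$, let $Y\in\{-1,1\}$ have regression function
\[
m_\theta=\tfrac16\,4^{-l}\sum_k\theta_k\psi_{l,k}.
\]
These distributions belong to $\F_1$. Under each of them, the density of $Z_i$ with respect to $Q_i^0$ is at least $1/e$. Flipping $\theta_k$ changes this density by $\pm\frac13\rho4^{-l}\int\psi_{l,k}(x)f_i(x,z)\,dx$.

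The messages are independent, and the Kullback--Leibler divergence is bounded by the $\chi^2$ divergence. So the divergence between the two laws of $(Z_1,\ldots,Z_n)$ is at most $\frac e9\rho^24^{-3l}G_{l,k}$. The average of this bound over $k$ is at most $e/9$. By the inequalities of Pinsker and Jensen, the total variation distances average at most $\sqrt{e/18}<1/2$.

Flipping one coordinate moves $m_\theta$ by a squared $L_2(\mu)$ distance $\frac19c_\psi\rho4^{-3l}$, and different coordinates act on disjoint intervals. Assouad's lemma now bounds the risk, averaged over $\theta$, from below by
\[
c\,4^l\cdot\rho4^{-3l}=c\sqrt{K/(2B)}\ge c'\sqrt{(\log B)/B}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Class}]
By Theorem~2.2 of Devroye et al.\ (1996), $L(g_n)-L^*\le\int|\hat m_n-m|\,d\mu$, so the first assertion follows from Theorem~\ref{Thm:Dich}(a). For the second, apply Theorem~\ref{Thm:Dich}(b) with the classification rule itself as the estimate.
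\end{proof}

\end{document}
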